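# Matricial Gaussian quadrature with several prescribed nodes: a complete criterion for three and NP-hardness for four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalar and Zobovič determined the ranks that the mass at one prescribed point can have in a minimal representing measure of a truncated matrix moment sequence. We determine all possible pairs and triples of ranks at two and three prescribed points, with no nondegeneracy assumption. The criterion can be tested in polynomial time. For four points the problem is NP-hard, even for positive definite moment matrices. For any number of points we give a sufficient condition, which is also necessary when the localizing matrix of the two extreme points is positive definite.

## 1. The problem and the results

Let $n,p\ge1$, and let $\mathbb S_p$ be the space of real symmetric $p\times p$ matrices. Let $L:\mathbb R[x]_{\le 2n}\to\mathbb S_p$ be linear, with moments $S_i=L(x^i)$ and moment matrix $M(n)=(S_{i+j})_{i,j=0}^n$. We assume throughout that $L$ is represented by a positive $\mathbb S_p$-valued measure on $\mathbb R$. This is automatic if $M(n)\succ0$.

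Put $\operatorname{mult}_\mu t=\operatorname{rank}\mu(\{t\})$. A finitely atomic representing measure $\mu$ is *minimal*, or a *matricial Gaussian quadrature rule*, if $\sum_t\operatorname{mult}_\mu t$ is as small as possible.

For $\deg g\le2$ let $\mathcal H_g=(L(gx^{i+j}))_{i,j=0}^{n-1}$. Set
$$N=\operatorname{rank}M(n-1),\qquad d=\operatorname{rank}M(n)-N,$$
$$f(t)=N-\operatorname{rank}\mathcal H_{(x-t)^2},\qquad r(t)=d+\operatorname{rank}\mathcal H_{x-t}-\operatorname{rank}\mathcal H_{(x-t)^2}.$$
If $M(n)\succ0$, then $d=p$, $f=0$ and $r(t)=\operatorname{rank}\mathcal H_{x-t}-(n-1)p$.

Given distinct real nodes $t_1,\dots,t_\kappa$, call $m\in\mathbb Z^\kappa$ **attainable** if some minimal measure satisfies
$$\operatorname{mult}_\mu t_i=f(t_i)+m_i\qquad(i=1,\dots,\kappa).$$

### 1.1. Previous results

- For $p=1$, one prescribed node was treated by Blekherman, Kummer, Riener, Schweighofer and Vinzant [2], and several nodes by Nailwal and Zalar [8].
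- For arbitrary $p$, one node and $M(n)\succ0$, Zalar and Zobovič [10, Theorem 1.1] proved that $m$ is attainable if and only if $0\le m\le r(t)$.
- In [11] they solved the one-node problem for singular $M(n)$.
- In [12] they proved that the *smallest* multiplicities at finitely many nodes occur simultaneously. In our notation, $m=0$ is always attainable. That paper also treats the half-line, which we do not consider.

To our knowledge, the attainable set for $p\ge2$ has not been determined even for two nodes.

### 1.2. Two nodes

For $s\ne t$ put $\mathcal K=\ker\mathcal H_{x-s}+\ker\mathcal H_{x-t}$ and
$$\ell(s,t)=N-\operatorname{rank}\mathcal H_{(x-s)(x-t)}-f(s)-f(t),$$
$$\ell'(s,t)=\dim\big(\mathcal K+\ker\mathcal H_{(x-s)(x-t)}\big)-\dim\mathcal K .$$

**Theorem 1.** *Let $\ell=\ell(t_1,t_2)$ and $\ell'=\ell'(t_1,t_2)$. The pair $(m_1,m_2)$ is attainable if and only if*
$$0\le m_i\le r(t_i),\qquad |m_1-m_2|\le d-\ell,\qquad m_1+m_2\le d-\ell+2\ell'.$$

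### 1.3. Three nodes

Let $H$ be the space of $\mathbb R^p$-valued polynomials of degree at most $n$, with the semi-inner product given by $M(n)$, modulo null vectors. Let $D\subset H$ be the image of the polynomials of degree less than $n$, and let $Y=D^\perp$. Then $\dim D=N$ and $\dim Y=d$.

A null polynomial vanishes in $L^2$ of a representing measure. Hence multiplication by $x$ is a well-defined symmetric map $T_0:D\to H$. Write $T_0v=Jv+R^*v$, where $J=J^*:D\to D$ and $R:Y\to D$.

Give $V=Y\oplus Y$ the symplectic form $\omega((\eta,\zeta),(\eta',\zeta'))=\langle\eta,\zeta'\rangle-\langle\zeta,\eta'\rangle$. Define
$$\Lambda(t)=\{(\eta,\ t\eta-R^*v):\ v\in D,\ \eta\in Y,\ (J-t)v+R\eta=0\},$$
and put $\Lambda_i=\Lambda(t_i)$ and $\Lambda_0=0\oplus Y$. For a subspace $X\subset V$ let
$$\rho(X)=\dim X-\dim(X\cap\Lambda_0).$$

For three nodes, with $\{i,j,k\}=\{1,2,3\}$, put
$$A=\Lambda_1\cap\Lambda_2\cap\Lambda_3,\qquad I_i=\Lambda_j\cap\Lambda_k,\qquad B=I_1+I_2+I_3,$$
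$$\Lambda_i'=\Lambda_i\cap(\Lambda_j+\Lambda_k),\qquad \beta_i=\dim I_i-\dim A.$$
On $\mathcal T=\{(v_1,v_2,v_3)\in\Lambda_1\times\Lambda_2\times\Lambda_3: v_1+v_2+v_3=0\}$ consider the quadratic form $\omega(v_1,v_2)$, the classical form defining the Maslov index. Let $\varepsilon$ be its rank, and let $\nu$ be the smaller of its positive and negative indices. Finally, for $\lambda=(\lambda_1:\lambda_2)\in\mathbb{RP}^1$ put
$$\Pi_\lambda=B+\{\lambda_1v_1+\lambda_2v_2:\ (v_1,v_2,v_3)\in\mathcal T\}.$$

**Theorem 2 (main theorem).** *The triple $(m_1,m_2,m_3)$ is attainable if and only if there are nonnegative integers $a,z,w$ and $b_i,c_i,y_i,u_i$ $(i=1,2,3)$ with the following two properties. First, with*
$$\gamma_i=a+b_j+b_k+y_i+z,\qquad \gamma=a+\sum_i(b_i+y_i)+2z,$$
*we have*
$$\begin{gathered}m_i=\gamma_i+u_i+c_i,\qquad b_i+c_i+y_j+y_k+z\le\beta_i,\\ w\le\min(u_1,u_2,u_3,\nu),\qquad u_1+u_2+u_3\le\varepsilon+w.\end{gathered}\tag{1}$$
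*Second, for all $i$ and $\lambda$,*
$$\begin{array}{c|cccccccc}X&A&I_i&I_j+I_k&B&\Lambda_i'&\Lambda_i&B+\Lambda_i'&\Pi_\lambda\\ \hline \rho(X)\ge&a&a+b_i&\gamma_i&\gamma&\gamma_i+u_i&m_i&\gamma+u_i&\gamma+w\end{array}\tag{2}$$
*For rational moments and nodes, this can be decided in polynomial time.*

Suppose $\ell(t_i,t_j)=0$ for all $i\neq j$. For $M(n)\succ0$ this means that the three matrices $\mathcal H_{(x-t_i)(x-t_j)}$ are invertible. Then $B=0$ and $\varepsilon=d$, by Lemma 7 and the normal form (4) below. So $u_i=m_i$, and eliminating $w$ gives a closed formula.

**Corollary 3.** *In this case let $\rho_*=\min_\lambda\rho(\Pi_\lambda)$. The triple $m$ is attainable if and only if*
$$0\le m_i\le r(t_i),\qquad m_i+m_j\le d\ \ (i\ne j),\qquad m_1+m_2+m_3\le d+\min(\nu,\rho_*).$$

Example 13 shows that both $\nu$ and $\rho_*$ are needed.

### 1.4. Four or more nodes

**Theorem 4.** *Fix $\kappa\ge4$ distinct rational nodes and let $n=\kappa-1$. Given an even $p$ and rational $S_0,\dots,S_{2n}\in\mathbb S_p$ with $M(n)\succ0$, it is NP-hard to decide whether $(p/2,\dots,p/2)$ is attainable. For $\kappa=4$ this remains true when all $\mathcal H_{x-t_i}$ and $\mathcal H_{(x-t_i)(x-t_j)}$ are invertible.*

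Thus, unless P = NP, three is the largest number of nodes for which a general polynomial-time criterion exists. The following result holds for every $\kappa$. For $\kappa=1$ it recovers the one-node criterion.

**Theorem 5.** *The inequalities $0\le m_i\le r(t_i)$ are always necessary. If $\ell(t_i,t_j)=0$ for all $i\ne j$, then every $m$ satisfying*
$$0\le m_i\le r(t_i),\qquad m_1+\dots+m_\kappa\le d\tag{3}$$
*is attainable. If $\kappa\geq 2$, $t_1<\dots<t_\kappa$, and $\mathcal H_{(x-t_1)(x-t_\kappa)}$ is positive semidefinite of rank $N$, then $m$ is attainable if and only if (3) holds.*

The starting point of the proofs is the classical description of self-adjoint extensions by Lagrangian subspaces. A similar translation is used for complex symmetric pole placement in [4].

## 2. From measures to Lagrangians

A subspace $U$ is *isotropic* if $U\subset U^\perp$. A subspace of a symplectic space is *Lagrangian* if $U=U^\perp$. Two Lagrangians are *transversal* if their intersection is zero.

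**Lemma 6.** *Each $\Lambda(t)$ is Lagrangian. The vector $m$ is attainable if and only if some Lagrangian $\Gamma\subset V$ satisfies*
$$\Gamma\cap\Lambda_0=0,\qquad \dim(\Gamma\cap\Lambda_i)=m_i\quad(1\le i\le\kappa).$$

*Proof.* Let $T$ be a self-adjoint operator on $H$ extending $T_0$, with spectral projections $P_t$. Let $\iota:\mathbb R^p\to H$ send a vector to the corresponding constant polynomial. Then $T^i\iota c=[x^ic]$ for $i\le n$, so $\mu=\sum_t\iota^*P_t\iota\,\delta_t$ represents $L$. The vectors $T^i\iota c$ span $H$, so $P_t\iota$ maps onto $\ker(T-t)$. Hence $\operatorname{mult}_\mu t=\dim\ker(T-t)$, and the total multiplicity is $\dim H$.

For any finitely atomic representing measure $\mu$, the space $H$ embeds isometrically in $L^2(\mu)$, whose dimension is the total multiplicity. So the measures just constructed are minimal. Conversely, if $\mu$ is minimal, then $H=L^2(\mu)$. Multiplication by $x$ is then a self-adjoint extension of $T_0$ with the same multiplicities as $\mu$.

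The self-adjoint extensions are $T_Z=\begin{pmatrix}J&R\\R^*&Z\end{pmatrix}$ with $Z=Z^*$. The graphs $\Gamma_Z$ of these $Z$ are exactly the Lagrangians transversal to $\Lambda_0$.

The space
$$\mathcal N_t=\{(v,\eta):(J-t)v+R\eta=0\}=((T_0-t)D)^\perp$$
has dimension $d+\dim\ker(T_0-t)=d+f(t)$. The map $\theta_t(v,\eta)=(\eta,t\eta-R^*v)$ sends it onto $\Lambda(t)$ with kernel $\ker(T_0-t)$. Thus $\dim\Lambda(t)=d$. Direct substitution gives
$$\omega(\theta_s h,\theta_t h')=(t-s)\langle h,h'\rangle\qquad(h\in\mathcal N_s,\ h'\in\mathcal N_t).\tag{$*$}$$
Taking $s=t$ shows that $\Lambda(t)$ is Lagrangian. Finally, $\ker(T_Z-t)=\theta_t^{-1}(\Gamma_Z)$ has dimension $f(t)+\dim(\Gamma_Z\cap\Lambda(t))$. ∎

**Lemma 7.** *For $s\ne t$,*
$$\rho(\Lambda(t))=r(t),\quad \dim(\Lambda(s)\cap\Lambda(t))=\ell(s,t),\quad \rho(\Lambda(s)\cap\Lambda(t))=\ell'(s,t).$$

*Proof.* Modulo $\ker M(n-1)$, the matrices $\mathcal H_{x-t}$ and $\mathcal H_{(x-s)(x-t)}$ represent the forms on $D$ of the operators $J-t$ and $\Delta=(J-s)(J-t)+RR^*$. The space $\Lambda(t)\cap\Lambda_0=0\oplus R^*\ker(J-t)$ has dimension $\dim\ker(J-t)-f(t)$. This gives the first formula.

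By $(*)$, the preimage of $\Lambda(s)\cap\Lambda(t)$ under $\theta_s$ is
$$\mathcal N_s\cap\mathcal N_t^\perp=(T_0-t)\ker\Delta.$$
It has dimension $\dim\ker\Delta-f(t)$, which gives the second formula.

Taking $Y$-components shows that $\rho(\Lambda(s)\cap\Lambda(t))=\dim R^*\ker\Delta$. For $v\in\ker\Delta$, the equation $R^*v=0$ is equivalent to $(J-s)(J-t)v=0$, that is, to $v\in\ker(J-s)+\ker(J-t)$. This gives the third formula. ∎

The existence arguments in Sections 4 and 5 apply to arbitrary Lagrangians $\Lambda_0,\Lambda_1,\dots$, not necessarily distinct, in a real symplectic space of dimension $2d$.

## 3. Four lemmas of linear algebra

On a connected real-analytic manifold, *generic* means outside the zero set of a nonzero analytic function. Finitely many generic conditions can be met simultaneously. An analytic matrix function has its maximal rank generically.

**Lemma 8.** *Given an isotropic $U\subset V$ and finitely many Lagrangians $\Lambda$, there is a Lagrangian $\Gamma\supset U$ with $\Gamma\cap\Lambda=U\cap\Lambda$ for each of them.*

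*Proof.* The reductions $((\Lambda\cap U^\perp)+U)/U$ are Lagrangian in $U^\perp/U$. A generic Lagrangian of $U^\perp/U$ is transversal to all of them. Take its preimage. ∎

**Lemma 9.** *Let a linear Lie group with Lie algebra $\mathfrak g$ act on a space with subspaces $P,P'$. If $\dim(gP\cap P')$ is minimal at $g=1$, then $\xi(P\cap P')\subset P+P'$ for all $\xi\in\mathfrak g$.*

*Proof.* The dimension is constant near $1$. So each $v\in P\cap P'$ extends to a smooth curve $v(\tau)\in P$ with $e^{\tau\xi}v(\tau)\in P'$. Differentiate at $0$. ∎

Let $E$ carry a nondegenerate symmetric bilinear form $(\cdot,\cdot)$. Call $P\subset E$ *neutral* if $P=P^\perp$. We shall use that $\mathfrak{so}(E)x=x^\perp$ for $x\ne0$. Indeed, if $y\perp x$ and $(x',x)=1$, then the skew map $v\mapsto(x',v)y-(y,v)x'$ sends $x$ to $y$.

**Lemma 10.** *If $P,P'\subset E$ are not both neutral, then a generic $g$ in the identity component of $O(E)$ satisfies*
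$$\dim(gP\cap P')=\max(0,\dim P+\dim P'-\dim E).$$

*Proof.* Write $\operatorname{rad}P=P\cap P^\perp$. After replacing $P$ by a generic translate, Lemma 9 applies both to $(P,P')$ and to $(\operatorname{rad}P,\operatorname{rad}P')$.

Suppose that $P+P'\ne E$ and $0\ne x\in P\cap P'$. Lemma 9 gives $P+P'=x^\perp$, so $x$ lies in both radicals. A second application gives $\operatorname{rad}P+\operatorname{rad}P'\supset x^\perp$. The dimensions of the two radicals therefore add up to at least $\dim E$. Both radicals are isotropic, so both are neutral. Then $P\subset(\operatorname{rad}P)^\perp=\operatorname{rad}P$, and likewise for $P'$. This contradicts the hypothesis. ∎

The next lemma is a form of a known rank formula; compare Anderson–Clements [1] and Lovász [7]. Here $\mathcal BP_0$ denotes the span of the images of $P_0$ under the maps in $\mathcal B$.

**Lemma 11.** *Let $\alpha:P\to Q$ be linear, and let $\mathcal B\subset\operatorname{Hom}(P,Q)$ be spanned by maps of rank one. Suppose $\dim(\alpha P_0+\mathcal BP_0)\ge\dim P_0$ for every subspace $P_0\subset P$. Then $\alpha+\beta$ is injective for generic $\beta\in\mathcal B$.*

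*Proof.* Let the spanning maps be $y_s\varphi_s$, with columns $y_s$ and rows $\varphi_s$. We claim that the generic rank of $\alpha+\sum_s\tau_sy_s\varphi_s$ is
$$\min_S\ \operatorname{rank}\begin{pmatrix}\alpha&(y_s)_{s\in S}\\(\varphi_s)_{s\notin S}&0\end{pmatrix}.$$
For a single term, both numbers equal $\operatorname{rank}\alpha+1$ if $y$ is outside the column space and $\varphi$ is outside the row space of $\alpha$. Otherwise both equal $\operatorname{rank}\alpha$. In general, apply this to the last term with the other $\tau_s$ generic, and apply induction to the two bordered matrices. This proves the claim.

For a given $S$, put $P_0=\bigcap_{s\notin S}\ker\varphi_s$. The displayed rank equals
$$\operatorname{codim}P_0+\dim\big(\alpha P_0+\operatorname{span}\{y_s:s\in S\}\big).$$
The span contains $\mathcal BP_0$, so this is at least $\dim P$. ∎

## 4. Proofs of Theorems 1 and 2

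### 4.1. Normal form

We use the classical normal form of three Lagrangians; see [5] for a much more general classification. There is an $\omega$-orthogonal decomposition
$$\begin{gathered}V=(A\oplus A^*)\oplus\bigoplus_{i=1}^3(B_i\oplus B_i^*)\oplus(E\otimes\mathbb R^2),\\ \Lambda_i=A\oplus B_j\oplus B_k\oplus B_i^*\oplus(E\otimes e_i).\end{gathered}\tag{4}$$
Here starred and unstarred summands are isotropic and dually paired by $\omega$. The vectors are $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. The space $E$ has a nondegenerate symmetric form, and
$$\omega(x\otimes\lambda,x'\otimes\lambda')=(x,x')\det(\lambda,\lambda').$$

To obtain (4), take $0\ne x\in I_i$. Choose $x^*$ with $\omega(x,x^*)=1$, taking $x^*\in\Lambda_i$ if $x\notin\Lambda_i$. Each of the three Lagrangians contains $x$ or $x^*$, so it splits along the plane $\langle x,x^*\rangle$ and its orthogonal complement. Repeat until the remaining triple is pairwise transversal. For that triple take $E=\mathcal T$, with $(v,v')=\omega(v_1,v_2')$ and $v\otimes\lambda=\lambda_1v_1+\lambda_2v_2$.

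From (4) we read off
$$I_i=A\oplus B_i,\qquad \Lambda_i'=(I_j+I_k)\oplus(E\otimes e_i),$$
$$\Pi_\lambda=B\oplus(E\otimes\lambda),\qquad B^\perp=B\oplus(E\otimes\mathbb R^2).$$
In particular, each $\Pi_\lambda$ is Lagrangian and $\Pi_{e_i}=B+\Lambda_i'$. Also $\dim B_i=\beta_i$, $\dim E=\varepsilon$, and $\nu$ is the largest dimension of an isotropic subspace of $E$.

### 4.2. Necessity

Let $\Gamma$ be as in Lemma 6. Since $\Gamma\cap\Lambda_0=0$, we have $\dim(\Gamma\cap X)\le\rho(X)$ for every $X$. It therefore suffices to find integers satisfying (1) for which the entries of (2) are lower bounds for $\dim(\Gamma\cap X)$.

Put $a=\dim(\Gamma\cap A)$. Let $C$ be the image of $\Gamma\cap B$ in $B/A=B_1\oplus B_2\oplus B_3$. Put $b_i=\dim(C\cap B_i)$ and $C^0=\bigoplus_i(C\cap B_i)$. Let $C_i$ be the image of $C\cap(B_j\oplus B_k)$ in $C/C^0$.

If two components of a vector of $C$ lie in $C$, so does the third. Hence $C_i\cap C_j=0$ for $i\ne j$. The kernel of the sum map $C_1\oplus C_2\oplus C_3\to C/C^0$ thus projects injectively to each factor. Let $z$ be its dimension, and put $y_i=\dim C_i-z\ge0$. The image of the sum map has dimension $\sum y_i+2z$. Consequently
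$$\dim(\Gamma\cap I_i)=a+b_i,\qquad \dim(\Gamma\cap(I_j+I_k))=\gamma_i,\qquad \dim(\Gamma\cap B)\ge\gamma.$$

Let $E_i\otimes e_i$ be the image of $\Gamma\cap\Lambda_i'$ in $\Lambda_i'/(I_j+I_k)$, and put $u_i=\dim E_i$. Let $c_i$ be the dimension of the image of $\Gamma\cap\Lambda_i$ in $\Lambda_i/\Lambda_i'=B_i^*$. Then $\dim(\Gamma\cap\Lambda_i')=\gamma_i+u_i$ and $m_i=\gamma_i+u_i+c_i$.

Since $\Gamma$ is isotropic, the latter image annihilates the projection of $C$ to $B_i$. That projection has dimension at least $\gamma-\gamma_i=b_i+y_j+y_k+z$. This proves the inequality for $\beta_i$.

The image of $\Gamma\cap B^\perp$ in $B^\perp/B$ is isotropic and contains $\sum_iE_i\otimes e_i$. Thus the $E_i$ are mutually orthogonal, and $W=E_1\cap E_2\cap E_3$ is isotropic. So $w=\dim W$ is at most $\min(u_1,u_2,u_3,\nu)$.

A relation $\sum x_i\otimes e_i=0$ holds exactly when $x_1=x_2=x_3$. Hence the isotropic space $\sum E_i\otimes e_i$ has dimension $\sum u_i-w$, which is therefore at most $\varepsilon$. This space contains $W\otimes\mathbb R^2$, so
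$$\dim(\Gamma\cap\Pi_{e_i})\ge\gamma+u_i,\qquad \dim(\Gamma\cap\Pi_\lambda)\ge\gamma+w.$$
This proves (1) and (2).

### 4.3. Sufficiency

Assume (1) and (2). By Lemmas 6 and 8 it suffices to find an isotropic $U$ with $\dim(U\cap\Lambda_i)=m_i$ and $U\cap\Lambda_0=0$. We construct $U$ with the first property and then move it by symmetries of the triple.

**Step 0: a model.** Choose an isotropic $W\subset E$ of dimension $w$. A complement of $W$ in $W^\perp$ is nondegenerate and has dimension $\varepsilon-2w\ge\sum(u_i-w)$. Adjoin to $W$ three disjoint parts of an orthogonal basis of this complement, obtaining spaces $E_i\supset W$ of dimensions $u_i$.

Fix bases of the $B_i$ and the dual bases of the $B_i^*$. Below, $x_i$ denotes a basis vector of $B_i$ and $x_i^*$ its dual. Let $U$ be the direct sum of the following spaces:

- an $a$-dimensional subspace of $A$;
- the space $\sum_iE_i\otimes e_i$;
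- for each $i$, $b_i$ lines $\langle x_i\rangle$, $c_i$ lines $\langle x_i^*\rangle$, and $y_i$ lines $\langle x_j+x_k\rangle$;
- $z$ planes $\langle x_1-x_2,x_2-x_3\rangle$.

Each pair $(x_i,x_i^*)$ is used in at most one line or plane, which (1) permits. Then $U$ is isotropic.

Intersections can be computed summand by summand. This shows that $\dim(U\cap X)$ is exactly the number listed under $X$ in (2), where for $\Pi_{e_i}$ we use the column $B+\Lambda_i'$. In particular $\dim(U\cap\Lambda_i)=m_i$, and
$$\dim(U\cap X)\le\rho(X)\quad\text{for every }X\text{ in (2)}.\tag{5}$$
The image of $U\cap\Pi_\lambda$ in $E$ is $W$ if $\lambda\notin\{e_1,e_2,e_3\}$. The images of $U\cap\Pi_{e_i}$ and $U\cap\Lambda_i'$ are both $E_i$.

**Step 1: general position in $E$.** Let $K_\lambda$ and $K_i'$ be the images in $E$ of $\Lambda_0\cap\Pi_\lambda$ and $\Lambda_0\cap\Lambda_i'$. Then $K_i'\subset K_{e_i}$. Since $\Lambda_0$ is isotropic,
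$$K_\lambda\perp K_{\lambda'}\qquad(\lambda\ne\lambda').\tag{6}$$
Choose a finite set $\Sigma\subset\mathbb{RP}^1$ containing $e_1,e_2,e_3$ such that $K_*=\sum_{\lambda\notin\Sigma}K_\lambda$ has the least possible dimension. Adding a point to $\Sigma$ does not change $K_*$. By (6), $K_*$ is therefore orthogonal to every $K_\lambda$, and so it is isotropic.

We claim that the model can be chosen so that
$$\dim(P\cap K)=\max(0,\dim P+\dim K-\varepsilon)\tag{7}$$
for all $P\in\{W,E_1,E_2,E_3\}$ and all $K$ in the finite list $K_*$, $K_i'$, $K_\lambda$ $(\lambda\in\Sigma)$.

A neutral member of the first list must equal $W$. Any two members of the second list are nested or orthogonal, so all its neutral members coincide. If it has a neutral member and $2w=\varepsilon$, choose $W$ in Step 0 to be a neutral complement of that member. Now apply to $W,E_1,E_2,E_3$ a generic element of the identity component of $O(E)$. A neutral pair remains complementary, and Lemma 10 handles all other pairs. This proves the claim.

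Since $W$ and $K_*$ are isotropic, (7) gives $W\cap K_*=0$.

**The group.** Let $G$ be the identity component of the group of symplectic maps preserving each of $\Lambda_1,\Lambda_2,\Lambda_3$. It preserves every space in (2). An element $g\in G$ acts on $B^\perp/B=E\otimes\mathbb R^2$ as $\bar g\otimes1$ with $\bar g\in O(E)$. By (4), the Lie algebra $\mathfrak g$ of $G$ contains $\mathfrak{so}(E)$.

The infinitesimally symplectic map
$$\xi_{x,y}v=\omega(x,v)y+\omega(y,v)x$$
preserves every Lagrangian containing $x$ or $y$. So $\xi_{x,y}=\xi_{y,x}$ belongs to $\mathfrak g$ if $x\in A$, and also if $x\in I_h$ and $y\in\Lambda_h$ for some $h\in\{1,2,3\}$.

**Step 2: one invariant Lagrangian at a time.** Let $\Lambda$ be either $\Pi_\lambda$ with $\lambda\in\Sigma$, or $\Lambda_i$, in which case we put $\lambda=e_i$. We show that
$$g(U\cap\Lambda)\cap\Lambda_0=0\quad\text{for some, hence for generic, }g\in G.\tag{8}$$

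Let $\mathcal A$ consist of all $\phi\in\operatorname{End}\Lambda$ such that
$$\phi A\subset A,\qquad \phi I_h\subset I_h\ \text{ whenever }I_h\subset\Lambda,\qquad \phi(E\otimes\lambda)\subset\sum_{h:\,e_h\ne\lambda}I_h.$$
This space is closed under composition. For $x\in\Lambda$, the restriction of $\xi_{x,y}$ to $\Lambda$ is $v\mapsto\omega(y,v)x$. The following restrictions of elements of $\mathfrak g$ span $\mathcal A$:

- $x\in A$ and $y\in V$ give the maps $\Lambda\to A$;
- $x\in B_h\subset\Lambda$ and $y\in B_h^*$ give the maps $B_h\to B_h$;
- $x\in B_h$ and $y\in E\otimes e_h$, with $e_h\ne\lambda$, give the maps $E\otimes\lambda\to B_h$;
- if $\Lambda=\Lambda_i$, then $x\in\Lambda_i$ and $y\in B_i$ give the maps $B_i^*\to\Lambda_i$.

In particular, $\mathcal A$ is spanned by maps of rank one. The map $\phi\mapsto e^\phi-1$ is a local diffeomorphism of $\mathcal A$ at $0$. So for every small $\phi\in\mathcal A$, the map $1+\phi$ is the restriction of an element of $G$.

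Let $\pi:V\to V/\Lambda_0$ be the quotient map, and apply Lemma 11 to the maps $\pi(1+\phi)$ on $U\cap\Lambda$. It remains to check that
$$\rho(P_0+\mathcal AP_0)\ge\dim P_0\qquad\text{for }0\ne P_0\subset U\cap\Lambda.$$
Put $X=\mathcal AP_0$. There are three cases.

*(i) $P_0\subset B$.* Then $X$ is the sum of $A$ and those $B_h$ to which $P_0$ has a nonzero projection. So $X$ contains $P_0$ and occurs in (2), and (5) applies.

*(ii) $\Lambda=\Lambda_i$ and $P_0\not\subset\Lambda_i'$.* Then $X=\Lambda_i$, and (5) applies again.

*(iii) $P_0\subset B\oplus(E\otimes\lambda)$ has a nonzero image $\bar P_0$ in $E$.* Then either $X=B$, or $\lambda=e_i$ and $X=I_j+I_k$. In both cases $P_0+X=X\oplus(\bar P_0\otimes\lambda)$, and both $X$ and $X^+=X\oplus(E\otimes\lambda)$ occur in (2). The images $P$ and $K$ in $E$ of $U\cap X^+$ and $\Lambda_0\cap X^+$ form one of the pairs in (7). We have
$$\dim P_0\le\dim(U\cap X)+\dim\bar P_0,$$
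$$\rho(P_0+X)=\rho(X)+\dim\bar P_0-\dim(\bar P_0\cap K).$$
Also $\rho(X^+)=\rho(X)+\varepsilon-\dim K$ and $\dim(U\cap X^+)=\dim(U\cap X)+\dim P$. Using $\bar P_0\subset P$, then (7), then (5), we obtain
$$\begin{aligned}\rho(P_0+X)-\dim P_0&\ge\rho(X)-\dim(U\cap X)-\dim(P\cap K)\\&=\min\{\rho(X)-\dim(U\cap X),\ \rho(X^+)-\dim(U\cap X^+)\}\ \ge\ 0.\end{aligned}$$
This proves (8).

**Step 3: a generic translate misses $\Lambda_0$.** Replace $U$ and $W$ by $gU$ and $\bar gW$ for a generic $g\in G$. The dimensions $\dim(U\cap\Lambda_i)$ do not change, and the following now hold:

- (a) $U\cap\Lambda_0$ meets each $\Lambda_i$, and each $\Pi_\lambda$ with $\lambda\in\Sigma$, only in $0$;
- (b) $W\cap K_*=0$;
- (c) $\dim(gU\cap\Lambda_0)$ is minimal at $g=1$.

Suppose $0\ne v\in U\cap\Lambda_0$. Since $U+\Lambda_0\subset v^\perp$, property (c) and Lemma 9 give $\omega(v,\xi v)=0$ for all $\xi\in\mathfrak g$.

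Taking $\xi=\xi_{x,y}$ gives $\omega(x,v)\omega(y,v)=0$ for $x\in I_i$ and $y\in\Lambda_i$. By (a), $v\notin\Lambda_i=\Lambda_i^\perp$. So $v\perp I_i$ for each $i$, that is, $v\in B^\perp$. Write
$$v=b+x_1\otimes e_1+x_2\otimes e_2\qquad(b\in B,\ x_1,x_2\in E).$$
For $\xi\in\mathfrak{so}(E)$ we get $0=\omega(v,\xi v)=2(x_1,\xi x_2)$. Hence $x_1$ and $x_2$ are linearly dependent, and $v=b+x\otimes\lambda\in\Pi_\lambda$ for some $x$ and $\lambda$.

By (a), $\lambda\notin\Sigma$. Thus $x\in W\cap K_*=0$. But then $v\in B\subset\Pi_{e_1}$, contradicting (a). So $U\cap\Lambda_0=0$, and sufficiency is proved.

### 4.4. Polynomial time

For rational data, rational bases of the spaces in the first seven columns of (2), and the numbers $\beta_i,\varepsilon,\nu$, are computed by Gaussian elimination and its symmetric version.

For the last column, note that $\rho(\Pi_\lambda)=\rho(B)+\varepsilon-\dim K_\lambda$. Its inequality follows from $\gamma\le\rho(B)$ and $w\le\nu\le\varepsilon/2$, unless $\dim K_\lambda>\varepsilon/2$.

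The space $K_\lambda$ is the kernel of the rational pencil $E\to V/(\Lambda_0+B)$, $x\mapsto x\otimes\lambda$. Relation (6) persists after complexification, so at most one $\lambda\in\mathbb{CP}^1$ has $\dim K_\lambda>\varepsilon/2$. Such a point is a root of every minor whose size is the generic rank of the pencil. By uniqueness it equals its Galois conjugates, so it is rational.

A nonzero minor of that size is found by evaluating the pencil at $\varepsilon+1$ points. Its rational roots are found in polynomial time [6], and only these need testing. Finally, each of the fifteen unknowns lies in $\{0,\dots,d\}$, so they can be enumerated. This completes the proof of Theorem 2. ∎

### 4.5. Proof of Theorem 1

Apply §§4.1–4.3 with $\Lambda_3=\Lambda_2$ and $m_3=m_2$. Then $A=\Lambda_1\cap\Lambda_2$, $\beta_1=d-\ell$ and $\beta_2=\beta_3=\varepsilon=0$. Only $a$, $b_1=m_2-a$ and $c_1=m_1-a$ can be nonzero. By Lemma 7 the conditions become
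$$m_i\le r(t_i),\qquad 0\le a\le\min(m_1,m_2,\ell'),\qquad m_1+m_2-2a\le d-\ell.$$
Taking $a=\min(m_1,m_2,\ell')$ gives the theorem. ∎

**Remark.** One may additionally require the least multiplicity $f(\theta)$ at every point $\theta$ of a finite set. Theorem 1 then holds with $r(t_1),r(t_2),\ell'$ replaced by $\tilde\rho(\Lambda_1),\tilde\rho(\Lambda_2),\tilde\rho(\Lambda_1\cap\Lambda_2)$. Here $\tilde\rho(X)$ is the minimum of $\dim X-\dim(X\cap\Lambda)$ over $\Lambda=\Lambda_0$ and all $\Lambda=\Lambda(\theta)$. Necessity is proved as before. For sufficiency, $E=0$ makes Step 1 vacuous, so one generic translate of one model $U$ misses all these Lagrangians. The case $m_1=m_2=0$ is the simultaneous result of [12] on $\mathbb R$.

## 5. Proof of Theorem 5

Lemmas 6 and 7 give $0\le m_i\le\rho(\Lambda_i)=r(t_i)$.

Assume that $\Lambda_1,\dots,\Lambda_\kappa$ are pairwise transversal and that (3) holds. We use induction on $\sum m_i$. If $m=0$, apply Lemma 8 with $U=0$.

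Otherwise, say $m_1\ge1$. Then $\Lambda_1\ne\Lambda_0$, so a generic $v\in\Lambda_1$ lies in no $\Lambda_j$ with $j\ne1$, including $j=0$. Let bars denote reduction to $v^\perp/\mathbb Rv$. For every Lagrangian $\Gamma\ni v$,
$$\dim(\Gamma\cap\Lambda_j)=\dim(\bar\Gamma\cap\bar\Lambda_j)+\delta_{1j}.\tag{9}$$
In particular, $\dim(\bar\Lambda_1\cap\bar\Lambda_j)=\dim(\Lambda_1\cap\Lambda_j)$ for $j\ne1$.

Let $i\ge2$ and $j\notin\{1,i\}$. An element of $\bar\Lambda_i\cap\bar\Lambda_j$ is given by $x_i\in\Lambda_i\cap v^\perp$ and $x_j\in\Lambda_j\cap v^\perp$ with $x_i-x_j\in\mathbb Rv$.

- Suppose $\Lambda_i\cap\Lambda_j=0$, and write $v=v_i+v_j$ accordingly. A nonzero element exists only if $\omega(v_i,v)=0$. The bilinear form $(v,v')\mapsto\omega(v_i,v')$ on $\Lambda_1$ is symmetric. It is nonzero because $\Lambda_1\ne\Lambda_j$ and $\Lambda_1\cap\Lambda_i=0$. So $\bar\Lambda_i\cap\bar\Lambda_j=0$ for generic $v$.
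- Otherwise $j=0$ and $\Lambda_i\cap\Lambda_0\not\subset\Lambda_1$. A generic $v$ is not orthogonal to $\Lambda_i\cap\Lambda_0$, so $v\notin\Lambda_i+\Lambda_0$. Hence $\bar\Lambda_i\cap\bar\Lambda_0\cong\Lambda_i\cap\Lambda_0\cap v^\perp$, and the dimension drops by one.

Thus $\bar\Lambda_1,\dots,\bar\Lambda_\kappa$ are pairwise transversal. Moreover $\rho(\bar\Lambda_1)=\rho(\Lambda_1)-1$, and $\rho(\bar\Lambda_i)=\min(\rho(\Lambda_i),d-1)\ge m_i$ for $i\ge2$. The induction hypothesis applies to $(m_1-1,m_2,\dots,m_\kappa)$, and (9) shows that $m$ is attainable.

For the last assertion, write $x-t_i=\alpha_i(x-t_1)+(1-\alpha_i)(x-t_\kappa)$ with distinct $\alpha_i\in[0,1]$. For $i\ne j$, the product $(x-t_i)(x-t_j)$ is then a sum of squares plus a positive multiple of $(x-t_1)(x-t_\kappa)$. Its form on $D$ is therefore positive definite, so $\ell(t_i,t_j)=0$ and (3) is sufficient.

For any self-adjoint extension $T$, the form of $(T-t_1)(T-t_\kappa)$ is positive definite on $D$ and nonpositive on $\bigoplus_i\ker(T-t_i)$. The latter space thus has dimension at most $\operatorname{codim}D=d$. So (3) is necessary. ∎

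## 6. Proof of Theorem 4

### 6.1. Realizing a configuration by moments

**Lemma 12.** *Fix rationals $t_1<\dots<t_\kappa$, with $\kappa\ge2$, and put $n=\kappa-1$. From rational $Q_1,\dots,Q_\kappa\in\mathbb S_p$ one can compute in polynomial time rational moments with $M(n)\succ0$ and the following property. Some symplectic isomorphism $V\to\mathbb R^p\oplus\mathbb R^p$ carries $\Lambda_0$ to $0\oplus\mathbb R^p$ and each $\Lambda_i$ to the graph of $Q_i$.*

*Proof.* Choose rationals $s_j\in(t_j,t_{j+1})$. By interpolation and partial fractions there are rational symmetric matrices $C,G_0,\dots,G_n$ such that
$$Q(x)=C+xG_0+\sum_{j=1}^n\frac{G_j}{s_j-x}\quad\text{satisfies}\quad Q(t_i)=Q_i.$$
The scalar function $\prod_i(x-t_i)/\prod_j(x-s_j)$ vanishes at the nodes. By interlacing, it has an expansion of the same shape in which the coefficients of $x$ and of each $(s_j-x)^{-1}$ are positive. Adding to $Q$ a large multiple of this function times the identity, we may assume that all $G_j\succ0$.

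Give $(\mathbb R^p)^n\oplus\mathbb R^p$ the inner product with Gram matrix $G_1\oplus\dots\oplus G_n\oplus G_0$. The operator
$$T(v_1,\dots,v_n,\eta)=\Big(s_1v_1+\eta,\ \dots,\ s_nv_n+\eta,\ G_0^{-1}\sum_jG_jv_j\Big)$$
is self-adjoint. Put $w_j=\prod_{h\ne j}(s_j-s_h)^{-1}$, and define
$$\iota c=\big((w_jG_j^{-1}c)_j,\,0\big),\qquad S_i=\iota^*T^i\iota.$$

The sum $\sum_jw_js_j^i$ is $0$ for $i<n-1$ and $1$ for $i=n-1$. Hence $T^i\iota c=((w_js_j^iG_j^{-1}c)_j,0)$ for $i<n$. By the Vandermonde determinant, these vectors span $(\mathbb R^p)^n\oplus0$. The last component of $T^n\iota c$ is $G_0^{-1}c$.

It follows that $M(n)\succ0$ and that our space is $H=D\oplus Y$, with $T_0=T|_D$. By its definition, $\Lambda_i$ is the graph of
$$t_i+R^*(J-t_i)^{-1}R=G_0^{-1}(Q_i-C).$$
The required isomorphism is $(\eta,\zeta)\mapsto(\eta,G_0\zeta+C\eta)$. ∎

**Example 13.** Take $\kappa=3$ and $Q_3=0$, with $Q_1$, $Q_2$ and $Q_1-Q_2$ invertible. The form on $\mathcal T$ is then equivalent to $Q_2^{-1}-Q_1^{-1}$, and $\rho(\Pi_\lambda)=\operatorname{rank}(\lambda_1Q_2-\lambda_2Q_1)$. For $p=2$, Corollary 3 gives:

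| $Q_1$ | $Q_2$ | $\nu$ | $\rho_*$ | $(1,1,1)$ attainable |
|---|---|---|---|---|
| $\operatorname{diag}(1,1)$ | $\operatorname{diag}(2,\frac12)$ | 1 | 1 | yes |
| $\operatorname{diag}(1,1)$ | $\operatorname{diag}(2,3)$ | 0 | 1 | no |
| $\operatorname{diag}(1,-1)$ | $\operatorname{diag}(-1,1)$ | 1 | 0 | no |

In all three cases every $\mathcal H_{x-t_i}$ and every $\mathcal H_{(x-t_i)(x-t_j)}$ is invertible. So the ranks of these matrices do not decide the three-node problem.

### 6.2. A balanced satisfiability problem

An instance has Boolean variables indexed by $1,\dots,q$ and a list of constraints, possibly with repetitions. Each constraint involves two or four variables and requires exactly half of them to be true. Each variable occurs in exactly four constraints.

This problem is NP-hard. We reduce from one-in-three 3SAT without negations, which is NP-complete [9], [3, Problem LO4]. Add one common new variable to all clauses and require exactly two of the four to be true. The new system is invariant under complementation, so the new variable may be assumed true. Satisfiability is therefore unchanged.

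Now replace a variable $\sigma$ occurring in $h\geq 1$ clauses by a cycle $\sigma_1,\bar\sigma_1,\dots,\sigma_h,\bar\sigma_h$. Impose "exactly one of two" on each of the $2h$ consecutive pairs. Give each clause its own copy of $\sigma$. Impose each clause twice on its unbarred copies and twice on its barred copies. The result is an equivalent instance of the required form.

The incidence graph of variables and constraints is bipartite with even degrees. Colour its edges alternately red and blue along an Euler circuit of each component. Then half the edges at every vertex are red.

To a constraint with $2h$ edges assign its own copy of $\mathbb R^h$. To those edges assign the vectors $(1,j,\dots,j^{h-1})$ for $1\le j\le2h$. Any $h$ of these form a basis. The direct sum of the copies is $F=\mathbb R^{2q}$.

Let $\Phi_1$ and $\Phi_2$ be the square matrices whose columns $2j-1,2j$ are, respectively, the red and the blue vectors of variable $j$. Both are invertible. Identify $F$ with $\mathbb C^q$ by pairing consecutive coordinates. For $S\subset\{1,\dots,q\}$ let $F_S$ be the corresponding coordinate subspace.

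Making exactly the variables in $S$ true solves the instance if and only if their edge vectors form a basis of $F$. Equivalently,
$$(F_S\oplus F_S)\ \text{ is complementary to }\ P_0=\ker(\Phi_1\ \ \Phi_2)\ \text{ in }F\oplus F.\tag{10}$$

### 6.3. Encoding by Lagrangians

Let $K:F\to F$ multiply the $j$th complex coordinate by $j\sqrt{-1}$. Multiply $\Phi_2$ by an integer in $\{1,\dots,4q+1\}$ so that $\Phi_1+\Phi_2$ and $\Phi_1+\Phi_2K$ become invertible. This is possible because each determinant is a nonzero polynomial of degree at most $2q$ in the multiplier. The rescaling does not affect (10).

The five subspaces
$$P_0,\qquad P_1=F\oplus0,\qquad P_2=0\oplus F,\qquad P_3=\operatorname{graph}(1),\qquad P_4=\operatorname{graph}(K)$$
of $F^2$ are now pairwise complementary.

Give $F^2\oplus F^2$ the standard symplectic form. For $P\subset F^2$, the space $\widehat P=P\oplus P^\perp$, formed with the Euclidean complement, is Lagrangian. Two such Lagrangians $\widehat P,\widehat{P'}$ are transversal exactly when $P,P'$ are complementary. Put $\Lambda_i=\widehat{P_i}$ for $0\le i\le4$.

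**Claim.** *The Lagrangians $\Gamma$ with $\dim(\Gamma\cap\Lambda_i)=2q$ for $i=1,2,3,4$ are exactly the spaces $\widehat{F_S\oplus F_S}$.*

*Proof.* Put $E=F\oplus F$ and use the coordinates
$$(x,x',\eta,\eta')\longmapsto\big((x,\eta'),(x',-\eta)\big)\in E\oplus E.$$
Then $\Lambda_1=E\oplus0$ and $\Lambda_2=0\oplus E$. The space $\Lambda_3$ is the diagonal, and $\Lambda_4$ is the graph of $\tilde K=K\oplus K^{\mathsf T}$.

Since $\dim\Gamma=4q$, the first three conditions say that $\Gamma=W\oplus W$ with $\dim W=2q$. The fourth says that $\tilde KW=W$. Isotropy of $\Gamma$ says that $x\cdot\zeta=0$ for all $(x,\zeta)\in W$.

On the $j$th block $\mathbb C^2$ of $E$ we have $\tilde K^2=-j^2$. So $W$ is a direct sum of subspaces $W_j$ of these blocks. In the coordinates $(x_j,\bar\zeta_j)$, the map $\tilde K$ is multiplication by $j\sqrt{-1}$. Thus $W_j$ is a complex subspace on which $\operatorname{Re}(x_j\bar\zeta_j)=0$.

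Multiplying a vector by $e^{\pi\sqrt{-1}/4}$ shows that $x_j\bar\zeta_j=0$ on $W_j$. So $W_j$ lies in one of the two coordinate axes, and it equals that axis because $\dim W=2q$. Let $S$ be the set of $j$ for which $W_j$ is the $x_j$-axis. Then $W=F_S\oplus F_S^\perp$, that is, $\Gamma=\widehat{F_S\oplus F_S}$. Conversely, each such $W$ has all the stated properties. ∎

By the Claim and (10), the instance is satisfiable if and only if some Lagrangian transversal to $\Lambda_0$ meets each of $\Lambda_1,\dots,\Lambda_4$ in dimension $2q$.

Put $p=4q$ and choose rational symplectic coordinates in which $\Lambda_0=0\oplus\mathbb R^p$. Then $\Lambda_1,\dots,\Lambda_4$ are graphs of rational symmetric matrices $Q_1,\dots,Q_4$. Put $Q_i=Q_4$ for $i>4$. Lemma 12 produces, in polynomial time, moments with $M(n)\succ0$. By Lemma 6, $(p/2,\dots,p/2)$ is attainable for these moments exactly when the instance is satisfiable.

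For $\kappa=4$ the five Lagrangians are pairwise transversal. By Lemma 7, all the localizing matrices in the statement are invertible. This proves Theorem 4. ∎
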